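\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{xcolor}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\card}[1]{\ensuremath{|#1|}}
\newcommand{\floor}[1]{\ensuremath{\lfloor #1 \rfloor}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{\color{blue} #1}}
\newcommand{\eqdef}{:=}
\newcommand{\exc}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}

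\title{Linkedness of simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that whenever at most $d$ vertices of a simple $d$-polytope are split into groups, these groups lie in pairwise disjoint connected subgraphs of its graph.
Hence the graph is $\floor{d/2}$-linked.
This proves a conjecture of J{\o}rgensen, Pineda-Villavicencio, and Ugon, and answers for simple polytopes a question asked by Larman and Mani in 1970.
When $d$ is even, it determines the linkedness of every simple $d$-polytope.
When $d \ge 3$ is odd, the prism over a simplex shows that the bound cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

A \defn{$d$-polytope} is a convex polytope of dimension~$d$, and its \defn{graph} is formed by its vertices and edges.
It is \defn{simple} when each vertex lies on exactly $d$ edges, \defn{simplicial} when its facets are simplices, and \defn{cubical} when its facets are combinatorial cubes.
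We refer to~\cite{Gru03,Zie95} for background on polytopes.

A graph with at least $2k$ vertices is \defn{$k$-linked} if, for all distinct vertices $s_1, \dots, s_k$, $t_1, \dots, t_k$, it contains $k$ disjoint paths joining $s_i$ to~$t_i$ for $i = 1, \dots, k$.
The largest such $k$ is the \defn{linkedness} of the graph.
Throughout, disjoint means vertex-disjoint.
Menger's theorem provides disjoint paths between two sets in a highly connected graph, but gives no control on which vertex is joined to which.
We refer to~\cite{BM08} for background on graphs.

Balinski~\cite{Bal61} proved that the graph of a $d$-polytope is $d$-connected.
His theorem has been refined for several families, for instance by the bounds of Pilaud, Pineda-Villavicencio, and Ugon on edge cuts in simplicial polytopes~\cite{PPU22}.
One of the oldest problems in this direction is to control the ends of the disjoint paths.
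Larman and Mani~\cite{LM70} showed that the graph of a $d$-polytope is $\floor{(d+1)/3}$-linked, and asked whether it is always $\floor{d/2}$-linked.
Werner and Wotzlaw~\cite{WW11} improved their bound to $\floor{(d+2)/3}$, while Gallivan~\cite{Gal85} answered their question negatively with $d$-polytopes that are not $\floor{2(d+4)/5}$-linked.

The answer is nevertheless positive for two of the three families above.
Simplicial $d$-polytopes are $\floor{(d+1)/2}$-linked~\cite{LM70}, and so are cubical $d$-polytopes when~$d \ne 3$, by work of Bui, Pineda-Villavicencio, and Ugon~\cite{BPU21,BPU24}.
For the third family, J{\o}rgensen, Pineda-Villavicencio, and Ugon~\cite{JPU22} proposed the conjecture that every simple $d$-polytope is $\floor{d/2}$-linked, and verified it for products of two simplices.
The graphs of simple polytopes are only $d$-regular, so they are too sparse for the general linkage theorems of~\cite{BT96,TW05} to give this bound.
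We prove the conjecture in the following stronger form, which allows groups of any size as in the knitted graphs of Bollob\'as and Thomason~\cite{BT96}.

\begin{theorem*}
If $T_1, \dots, T_k$ are disjoint nonempty sets of vertices of a simple $d$-polytope with $\card{T_1} + \dots + \card{T_k} \le d$, then its graph has pairwise disjoint connected subgraphs $K_1, \dots, K_k$ such that $K_i$ contains~$T_i$ for all~$i$.
\end{theorem*}

For one pair and $d-2$ singletons, this says that the graph is $(d-1)$-connected.
At the other extreme, taking only pairs gives the conjecture.

\begin{corollary*}
The graph of a simple $d$-polytope is $\floor{d/2}$-linked.
\end{corollary*}

\begin{corollary*}
If $d$ is even, every simple $d$-polytope has linkedness exactly~$d/2$.
If $d \ge 3$ is odd, every simple $d$-polytope has linkedness $(d-1)/2$ or $(d+1)/2$, and both values occur.
\end{corollary*}

By polarity, we also obtain a statement on simplicial polytopes.
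A \defn{gallery} is a sequence of facets in which consecutive facets share a ridge.

\begin{corollary*}
Any $\floor{d/2}$ disjoint pairs of facets of a simplicial $d$-polytope can be joined by galleries, no two of which use the same facet.
\end{corollary*}

The proof is an induction on the dimension.
Since a face may contain many more of the prescribed vertices than its dimension, we prove a statement that applies to any number of them: if there are $d+e$ prescribed vertices, then at most $e$ groups have to be given up.
The main tool, developed in \cref{sec:descents}, is a Hall-type theorem for disjoint paths that never leave a facet through a given face once they have entered it.
When such paths cannot join two vertices of any group, the obstructions yield affine dependencies among the prescribed vertices.
These dependencies force a face to be so crowded that we can afford to give up all the groups that meet it.

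Several ingredients have precedents.
We follow monotone paths of affine functions as Balinski does~\cite{Bal61}.
The relation between disjoint paths and affine independence behind \cref{prop:routing} is in the spirit of the convex embeddings of Linial, Lov\'asz, and Wigderson~\cite{LLW88}.
Moving the prescribed vertices into a face and then applying induction is a technique used in~\cite{WW11,BPU21}.

\section{Descents}
\label{sec:descents}

We often identify a face with its set of vertices or with its graph.
We use two standard properties of arbitrary polytopes, see~\cite[Chapter~3]{Zie95}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{it:improve} If an affine function does not attain its maximum over a polytope at a vertex~$v$, then it is larger at some neighbor of~$v$.
\item\label{it:connected} The vertices at which an affine function is positive, if there are any, induce a connected subgraph. In particular, so do the vertices outside a proper face.
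\end{enumerate}

From now on, $P \subset \R^d$ is a simple $d$-polytope and $G$ is its graph.
Recall that the faces of~$P$ are simple, and that every set of edges at a vertex affinely spans a face.

Fix a nonempty proper face~$B$ of~$P$, called the \defn{base}, and let $c$ be its codimension.
It lies in exactly $c$ facets $F_1, \dots, F_c$.
Let $x_i$ be an affine function that vanishes on~$F_i$ and is positive on the rest of~$P$.
The functions $x_1, \dots, x_c$ form a basis of the space of affine functions vanishing on~$B$.
The \defn{support} of a vertex~$v$ is
\[
\supp(v) \eqdef \{ i \in [c] \mid x_i(v) > 0 \}.
\]
It is empty exactly when $v \in B$.
For $D \subseteq [c]$, the vertices with support contained in~$D$ are the vertices of a face~$B_D$ of dimension $\dim B + \card{D}$, and every face containing~$B$ has this form.
For $D \ne \varnothing$, let $H_D$ be the subgraph induced by the vertices of~$B_D$ outside~$B$.
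Observe that
\begin{itemize}
\item $H_D$ is connected by~\ref{it:connected},
\item every vertex of~$B$ has a neighbor in~$H_D$,
\item $H_D$ and $H_E$ are disjoint when $D \cap E = \varnothing$.
\end{itemize}
For each $i \in [c]$, we fix a vertex $h_i$ of~$H_{\{i\}}$.
When $B$ is a single vertex, $h_1, \dots, h_d$ are its neighbors.

A \defn{descent} is a path $v_0, \dots, v_n$ in~$G$, possibly with $n=0$, such that
\[
\supp(v_0) \supseteq \supp(v_1) \supseteq \dots \supseteq \supp(v_n)
\qquad\text{and}\qquad
v_n \in \{h_1, \dots, h_c\}.
\]
A descent from~$v$ avoids~$B$ and stays in the face~$B_{\supp(v)}$.
If it ends at~$h_i$, then $i$ belongs to the support of all its vertices, so it avoids the facet~$F_i$ and all the graphs $H_D$ with $i \notin D$.
Descents are the directed paths ending in $\{h_1, \dots, h_c\}$ in the digraph~$\vec{G}$ on the vertices outside~$B$ that has an arc $u \to v$ whenever $uv$ is an edge of~$G$ with $\supp(u) \supseteq \supp(v)$.

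\begin{lemma}
\label{lem:escape}
Let $v$ be a vertex outside~$B$, with support~$D$.
\begin{enumerate}
\item There is a descent from~$v$.
\item If an affine function~$f$ vanishes on~$B$, is nonnegative at~$v$, and is positive somewhere on~$B_D$, then there is a descent from~$v$ on which $f$ is positive, except possibly at~$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), pick $i \in D$ and follow a path from~$v$ to~$h_i$ in~$H_D$.
If it reaches a vertex with smaller support, stop at the first one and continue by induction on~$\card{D}$.

For~(ii), write $f = \sum_i a_i x_i$ and let $\sigma \eqdef \sum_i x_i$.
Let $U$ be the set of vertices where $f$ is positive and that can be reached from~$v$ by a path of~$\vec{G}$ on which $f$ is positive, except possibly at~$v$.
This set is nonempty: it contains~$v$ if $f(v) > 0$, and a neighbor of~$v$ if $f(v) = 0$, by~\ref{it:improve} applied in~$B_D$.
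Choose $u \in U$ maximizing the ratio $\lambda \eqdef f(u)/\sigma(u) > 0$, and let $E \eqdef \supp(u)$.

The function $f - \lambda\sigma$ vanishes at~$u$ and on~$B$.
If it were positive at a neighbor of~$u$ in~$B_E$, this neighbor would belong to~$U$ and have a larger ratio.
Hence $f \le \lambda\sigma$ on~$B_E$ by~\ref{it:improve}, and evaluating at~$h_i$ gives $a_i \le \lambda$ for all $i \in E$.
Since $\sum_{i \in E} (\lambda - a_i) x_i(u) = 0$, we get $a_i = \lambda$ for all $i \in E$.
Therefore $f$ is positive on all of~$H_E$, and we can continue from~$u$ by any descent.
\end{proof}

\begin{proposition}
\label{prop:routing}
For any set~$Y$ of vertices outside~$B$, there are at least
\[
\min_{D \subseteq [c]} \big( \card{D} + \card{Y \ssm B_D} \big)
\]
pairwise disjoint descents starting in~$Y$.
\end{proposition}

\begin{proof}
By Menger's theorem in~$\vec{G}$, it suffices to bound from below the size of a set~$Z$ that meets all descents starting in~$Y$.
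Let $D$ be the union of the supports of the vertices of $Y \ssm Z$.
Then $Y \ssm B_D \subseteq Z \ssm B_D$, so it remains to show that $\card{Z \cap B_D} \ge \card{D}$.

Otherwise, some nonzero function $f = \sum_{i \in D} a_i x_i$ vanishes on $Z \cap B_D$.
Choose an index $i$ with $a_i \ne 0$ and a vertex $y \in Y \ssm Z$ whose support contains~$i$.
Replacing $f$ by~$-f$ if necessary, we have either $f(y) > 0$, or $f(y) = 0$ and $f(h_i) > 0$.
In both cases, \cref{lem:escape}\,(ii) gives a descent from~$y$ on which $f$ is positive, except possibly at~$y$.
It stays in~$B_D$, hence it avoids~$Z$, a contradiction.
\end{proof}

\section{Simple polytopes}
\label{sec:simple}

We now consider a set~$X$ of vertices of~$P$, called \defn{terminals}, partitioned into nonempty sets called \defn{groups}.
We use the following terminology:
\begin{itemize}
\item a collection of groups can be \defn{knitted} if $G$ has pairwise disjoint connected subgraphs~$K_T$, one for each group~$T$ of the collection, with $K_T \cap X = T$,
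\item the \defn{excess} of a nonempty face~$F$ is $\exc(F) \eqdef \card{X \cap F} - \dim F$.
\end{itemize}
In particular, $\exc(P) = \card{X} - d$.
The theorem of the introduction is the case $\exc(P) \le 0$ of the following statement.

\begin{theorem}
\label{thm:main}
All but at most $\max(0, \exc(P))$ of the groups can be knitted.
\end{theorem}

\begin{remark}
The terminals of the groups that are given up remain obstacles, since the subgraphs~$K_T$ must avoid them.
This is what allows us to join these groups later, in a larger face.
\end{remark}

\cref{thm:main} is clear when $d = 0$ or $X = \varnothing$.
In \cref{subsec:basic,subsec:lemmas,subsec:induction}, we assume that $d \ge 1$, that $X \ne \varnothing$, and that the theorem holds for all simple polytopes of dimension less than~$d$.

\subsection{Basic case from descents}
\label{subsec:basic}

We first treat the situation where the terminals are concentrated in a proper face.

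\begin{proposition}
\label{prop:basic}
\cref{thm:main} holds if some nonempty proper face of~$P$ has excess at least~$\exc(P)$.
In particular, it holds when $\exc(P) \le 1$.
\end{proposition}

\begin{proof}
A terminal is a proper face of excess~$1$, so the second assertion follows from the first.
Take as base a nonempty proper face~$B$ of maximal excess.
Then $\exc(B) \ge 1$, and $\exc(B_D) \le \exc(B)$ for all $D \subseteq [c]$, including $D = [c]$.
The set $Y \eqdef X \ssm B$ thus satisfies
\[
\card{Y \cap B_D} = \card{D} + \exc(B_D) - \exc(B) \le \card{D}
\qquad\text{for all } D \subseteq [c].
\]
By \cref{prop:routing}, there are pairwise disjoint descents starting from all the terminals of~$Y$.
Call an index $i \in [c]$ \defn{spare} if none of them ends at~$h_i$.
There are $c - \card{Y} = \exc(B) - \exc(P)$ spare indices.
We now construct subgraphs in three steps.
\begin{enumerate}
\item For a group~$T$ not contained in~$B$, let $D(T)$ be the set of indices~$i$ such that a descent from~$T \ssm B$ ends at~$h_i$.
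Let $K_T$ be the subgraph induced by these descents, by~$H_{D(T)}$, and by $T \cap B$.
It is connected because every vertex of~$B$ has a neighbor in~$H_{D(T)}$.
\item Apply the induction hypothesis in~$B$ to the terminals $X \cap B$, keeping the groups contained in~$B$ and treating the other terminals as singletons.
This knits, inside~$B$, all but at most $\exc(B)$ of the groups contained in~$B$.
\item As long as there remain a group $T \subseteq B$ without a subgraph and an unused spare index~$i$, let $K_T$ be induced by $T$ and~$H_{\{i\}}$.
\end{enumerate}
The sets $D(T)$ and the spare indices are pairwise disjoint, and a descent ending at~$h_i$ avoids $H_D$ when $i \notin D$.
Moreover, the subgraphs of step~(ii) avoid all terminals of other groups, and every terminal of~$Y$ lies on its own descent.
Hence all these subgraphs are pairwise disjoint and satisfy $K_T \cap X = T$.
The number of remaining groups is at most $\max\big(0, \exc(B) - (\exc(B) - \exc(P))\big) = \max(0, \exc(P))$.
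\end{proof}

\subsection{Three auxiliary lemmas}
\label{subsec:lemmas}

In the remaining cases, we will move terminals to a smaller face.
Our first lemma counts the groups that are lost in the process.

\begin{lemma}
\label{lem:carry}
Let $R$ be a nonempty face of codimension $j \ge 1$, and let $W \subseteq X \ssm R$.
Assume that there are $d-j$ disjoint paths from $X \ssm W$ to~$R$ that avoid~$W$.
Then all but at most $\exc(P) + j - \card{W}$ of the nonempty sets $T \ssm W$, where $T$ is a group, lie in pairwise disjoint connected subgraphs.
These subgraphs can be chosen within the union of~$R$ and the given paths, each meeting~$X$ exactly in the corresponding set~$T \ssm W$.
\end{lemma}

\begin{proof}
Shorten the paths so that each of them meets~$R$ only in its last vertex and meets~$X$ only in its first vertex.
Add a path of length zero for each terminal of~$R$ that is not yet on a path.
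Let $Y$ be the set of first vertices of all these paths, so that $X \cap R \subseteq Y \subseteq X \ssm W$ and $\card{Y} \ge d-j$.

Apply the induction hypothesis in~$R$ to the last vertices of the paths, grouped in the same way as their first vertices.
Adding the paths to the resulting subgraphs, we connect all but at most $\card{Y} - (d-j)$ of the nonempty sets $T \cap Y$, by disjoint subgraphs that contain no other terminal.
Finally, $T \cap Y = T \ssm W$ for all but at most $\card{X} - \card{W} - \card{Y}$ groups~$T$.
These two bounds add up to $\exc(P) + j - \card{W}$.
\end{proof}

The complement of a $j$-face is in general only $(d-j-1)$-connected.
Our second lemma gains one more path when the face is not a simplex.

\begin{lemma}
\label{lem:opposite}
Let $B$ be a nonempty proper face of codimension~$c$ that is not a simplex, and let $Y$ be a set of at least $c$ vertices outside~$B$.
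Then there are a $c$-dimensional face~$R$ disjoint from~$B$ and $c$ disjoint paths from~$Y$ to~$R$ that avoid~$B$.
\end{lemma}

\begin{proof}
Let $j \eqdef \dim B = d-c$, and consider the affine map $x \eqdef (x_1, \dots, x_c)$ from $\R^d$ onto~$\R^c$.
We first prove that
\begin{equation}
\label{eq:ray}
\parbox{.85\textwidth}{for any nonzero $g \in \R_{\ge 0}^c$, some $c$-dimensional face~$R$ disjoint from~$B$ contains a point~$q$ such that $x(q)$ is a positive multiple of~$g$.}
\end{equation}
There are finitely many faces, and $x$ does not vanish on the compact faces disjoint from~$B$.
By taking limits, it thus suffices to prove~\eqref{eq:ray} for a dense set of vectors~$g$.
So we can assume that $g$ has positive entries and that, for any face~$E$, the linear span of~$x(E)$ contains~$g$ only if it is all of~$\R^c$.

The affine subspace $A \eqdef x^{-1}(\R g)$ has codimension $c-1$, and $S \eqdef P \cap A$ is a $(j+1)$-polytope with facet~$B$.
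If $E'$ is a face of~$S$ and $E$ is the smallest face of~$P$ containing it, then $E' = E \cap A$ and $A$ meets the relative interior of~$E$, so that
\begin{equation}
\label{eq:section}
\dim E \le \dim E' + c - 1.
\end{equation}
Consider a vertex~$q$ of~$S$ outside~$B$, and the smallest face~$E$ of~$P$ containing~$q$.
The linear span of~$x(E)$ contains~$g$, hence $\dim E \ge c-1$, and equality holds by~\eqref{eq:section}.
Therefore $q$ lies on exactly $j+1$ facets of~$P$, and on at most $j+1$ facets of~$S$.
As $B$ is not a simplex, $S$ cannot be the pyramid over~$B$ with apex~$q$.
So $S$ has another vertex outside~$B$, and by~\ref{it:connected} it has an edge $qq'$ disjoint from~$B$.
The smallest face~$R$ of~$P$ containing this edge strictly contains~$E$, so it has dimension~$c$ by~\eqref{eq:section}.
It is disjoint from~$B$ since $B \subset A$ and $R \cap A = qq'$.
This proves~\eqref{eq:ray}.

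We now apply~\eqref{eq:ray} to $g \eqdef \sum_{y \in Y} x(y)$, and obtain a face~$R$ and a point~$q \in R$.
If the required paths do not exist, then by Menger's theorem there is a set~$Z$ of at most $c-1$ vertices outside~$B$ such that no path of $G - (B \cup Z)$ joins $Y \ssm Z$ to $R \ssm Z$.
Both these sets are nonempty.
Choose a nonzero function $f = \sum_i a_i x_i$ vanishing on~$Z$, and let $V^+$, $V^-$, and $V^0$ be the sets of vertices outside~$B$ where $f$ is positive, negative, and zero.

By~\ref{it:connected} and~\ref{it:improve}, each of $V^+$ and~$V^-$ is either empty, or connected and adjacent to every vertex of~$V^0$.
Since $G - (B \cup Z)$ is disconnected, we get that $V^0 = Z$ and that its components are $V^+$ and~$V^-$.
Up to the sign of~$f$, we thus have $Y \ssm Z \subseteq V^+$ and $R \ssm Z \subseteq V^-$.
The second inclusion gives $f(q) \le 0$.
The first one gives $f(q) > 0$, because $f(q)$ is a positive multiple of $\sum_{y \in Y} f(y)$.
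This contradiction concludes the proof.
\end{proof}

We say that a group~$T$ is \defn{loose} if it contains two distinct terminals $s$ and~$t$ such that, for the base~$\{s\}$, some descent from~$t$ contains no terminal other than~$t$.
Our third lemma finds a crowded face when there is no such group.

\begin{lemma}
\label{lem:crowded}
If every group has at least two terminals and no group is loose, then $P$ has a face~$B$, possibly equal to~$P$, that is not a simplex and meets at most $\exc(B)$ groups.
\end{lemma}

\begin{proof}
For a group~$T$, let $\Psi_T$ be the smallest face containing~$T$, and let $Y_T \eqdef (X \cap \Psi_T) \ssm T$.
We claim that
\begin{enumerate}[label=(\alph*)]
\item\label{it:nonempty} $Y_T$ is nonempty,
\item\label{it:farkas} any affine function that vanishes on~$T$ and is nonpositive on~$Y_T$ vanishes on~$\Psi_T$.
\end{enumerate}
To see this, fix $s \in T$ and take $B \eqdef \{s\}$ as base.
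Then $\Psi_T = B_D$, where $D$ is the union of the supports of the terminals of $T \ssm \{s\}$, and all descents from these terminals stay in~$\Psi_T$.
If $Y_T$ were empty, we could take any such descent and restart it at its last terminal, showing that $T$ is loose.
This proves~\ref{it:nonempty}.
If~\ref{it:farkas} failed for a function $f = \sum_i a_i x_i$, some $t \in T \ssm \{s\}$ would have in its support an index~$i$ with $a_i \ne 0$.
Since $f(t) = 0$, we could choose this index with $a_i > 0$, that is, with $f(h_i) > 0$.
By \cref{lem:escape}\,(ii), $f$ would be positive after the first vertex of some descent from~$t$.
As $f$ is nonpositive on all terminals of~$\Psi_T$, the group $T$ would again be loose.

Property~\ref{it:farkas} has two consequences.
First, $X \cap \Psi_T$ affinely spans~$\Psi_T$.
Second, there is an affine dependence $\omega_T \in \R^X$ of the terminals that is supported on $X \cap \Psi_T$ and negative on all of~$Y_T$.
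Indeed, Stiemke's theorem~\cite[Section~7.8]{Sch86} states that a finite family of vectors has a linear dependence with all coefficients positive, unless some linear form is nonpositive on all of them and negative on one of them.
We apply it to the vectors $(1,y)$ for $y \in Y_T$, taken modulo the span of the vectors $(1,t)$ for $t \in T$.

Consider now the digraph on the groups with an arc $T \to T'$ whenever $T'$ meets~$Y_T$.
Let $\mathcal{S}$ be a strongly connected component with no outgoing arc, let $p \eqdef \card{\mathcal{S}}$, and let $X'$ be the union of the groups of~$\mathcal{S}$.
We have $p \ge 2$ by~\ref{it:nonempty}, and $X \cap \Psi_T \subseteq X'$ for all $T \in \mathcal{S}$.
Define a $p \times p$ matrix~$M$ by
\[
M_{T,T'} \eqdef \sum_{v \in T'} \omega_T(v)
\qquad\text{for } T, T' \in \mathcal{S}.
\]
Its rows sum to zero, and its off-diagonal entries are negative on the arcs and zero elsewhere.
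If $M\xi = 0$, then no arc leaves the set of groups where $\xi$ is maximal, so $\xi$ is constant.
Hence $M$ has rank $p-1$, and the dependencies $\omega_T$ for $T \in \mathcal{S}$ span a space of dimension at least $p-1$.
Therefore $X'$ is affinely dependent, and
\begin{equation}
\label{eq:dimension}
\dim \aff X' \le \card{X'} - 1 - (p-1) = \card{X'} - p.
\end{equation}

Finally, $\aff X'$ is the affine hull of the union of the faces $\Psi_T$ for $T \in \mathcal{S}$.
If two faces of~$P$ share a vertex, then their union affinely spans a face, namely the face spanned by their edges at this vertex.
Since $\Psi_T$ and~$\Psi_{T'}$ share a vertex when $T \to T'$, and since $\mathcal{S}$ is connected, it follows that $\aff X' = \aff B$ for some face~$B$.
This face is not a simplex because it contains the affinely dependent set~$X'$.
By~\eqref{eq:dimension}, the number of groups that meet it is at most
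\[
p + \card{X \cap B} - \card{X'} \le \card{X \cap B} - \dim B = \exc(B). \qedhere
\]
\end{proof}

\subsection{Inductive proof}
\label{subsec:induction}

We can now complete the induction.

\begin{proof}[Proof of \cref{thm:main}]
By \cref{prop:basic}, we may assume that $\exc(P) \ge 2$ and that
\begin{equation}
\label{eq:spread}
\exc(F) < \exc(P)
\qquad\text{for every nonempty proper face } F.
\end{equation}
We distinguish three cases.

\medskip
\paragraph{\bf Case 1: some group is a singleton}
Let $W = \{z\}$ be this group, and let $R$ be a facet not containing~$z$.
The graph $G - z$ is $(d-1)$-connected by Balinski's theorem~\cite{Bal61}, and both $X \ssm W$ and~$R$ have at least $d-1$ vertices.
By Menger's theorem, they are joined by $d-1$ disjoint paths avoiding~$z$.
By \cref{lem:carry} with $j = 1$, all but at most $\exc(P)$ of the other groups can be knitted, and we can add the subgraph~$\{z\}$.

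\medskip
\paragraph{\bf Case 2: some group is loose}
Let $T$ be this group, let $s, t \in T$ be as in the definition, and take $B \eqdef \{s\}$ as base.
Let $Y \eqdef X \ssm \{s\}$.
For $D \subsetneq [d]$, we have by~\eqref{eq:spread}
\[
\card{D} + \card{Y \ssm B_D} = \card{X} - \exc(B_D) = d + \exc(P) - \exc(B_D) > d,
\]
while the left-hand side equals~$d$ for $D = [d]$.
By \cref{prop:routing}, there are $d$ disjoint descents starting in~$Y$.
After shortening, each of them contains no terminal other than its first vertex.

Delete from~$\vec{G}$ all arcs that enter a terminal.
In any digraph, the sets of vertices that can be joined to a fixed target set by disjoint directed paths are the independent sets of a matroid~\cite{Per68}.
Here the target set is $\{h_1, \dots, h_d\}$, and we restrict the matroid to~$Y$.
We have just seen that it has rank~$d$, and $\{t\}$ is independent since $T$ is loose.
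So $t$ belongs to a basis.
In other words, we can choose our $d$ descents so that one of them, say~$\pi$, starts at~$t$.

Let $h_i$ be the last vertex of~$\pi$.
Then $\pi$ avoids the facet~$F_i$, which contains~$s$ and the last vertices of the $d-1$ other descents.
We apply \cref{lem:carry} to these $d-1$ descents, with $R \eqdef F_i$ and $W \eqdef \{t\}$.
It connects all but at most $\exc(P)$ of the sets $T' \ssm \{t\}$, where $T'$ is a group, by subgraphs disjoint from~$\pi$.
If $T \ssm \{t\}$ is one of the connected sets, its subgraph contains~$s$, and we add to it the edge $s h_i$ and the path~$\pi$.
We have thus knitted all but at most $\exc(P)$ groups.

\medskip
\paragraph{\bf Case 3: no group is a singleton or loose}
Let $B$ be the face given by \cref{lem:crowded}.
If $B = P$, then there are at most $\exc(P)$ groups, and there is nothing to prove.
Otherwise, let $j \eqdef \dim B$, which is at least~$2$ since $B$ is not a simplex, and let $W \eqdef X \cap B$.
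By~\eqref{eq:spread},
\[
\card{X \ssm W} = d - j + \exc(P) - \exc(B) > d-j.
\]
Hence \cref{lem:opposite} provides a face~$R$ of codimension~$j$ disjoint from~$B$, and $d-j$ disjoint paths from $X \ssm W$ to~$R$ that avoid~$W$.
By \cref{lem:carry}, we can knit the groups disjoint from~$B$, with at most $\exc(P) + j - \card{W} = \exc(P) - \exc(B)$ exceptions.
Since at most $\exc(B)$ groups meet~$B$, we give up at most $\exc(P)$ groups in total.
\end{proof}

\subsection{Linkedness}
\label{subsec:linkedness}

We now derive the statements on linkedness.
The conjecture of~\cite{JPU22} is the case $m = 0$ of the first one.

\begin{corollary}
\label{coro:linked}
For $0 \le m \le d$, deleting any $m$ vertices from the graph of a simple $d$-polytope leaves a $\floor{(d-m)/2}$-linked graph.
\end{corollary}

\begin{proof}
At least $d+1-m$ vertices remain.
Given $\floor{(d-m)/2}$ disjoint pairs among them, take as groups these pairs and the $m$ deleted vertices as singletons.
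There are at most $d$ terminals, so all groups can be knitted by \cref{thm:main}.
The subgraph of each pair contains a path joining its two vertices.
\end{proof}

\begin{corollary}
\label{coro:exact}
The linkedness of the graph of a simple $d$-polytope is at least $\floor{d/2}$ and at most $\floor{(d+1)/2}$.
In particular, it equals $d/2$ when $d$ is even.
\end{corollary}

\begin{proof}
The lower bound is \cref{coro:linked}.
Suppose that the graph is $k$-linked with $2k \ge d+2$.
It then has at least $d+2$ vertices and is $d$-regular, so it has two nonadjacent vertices $s_1$ and~$t_1$.
Choose the $2k-2 \ge d$ other terminals so that they include all neighbors of~$s_1$.
Then no path from $s_1$ to~$t_1$ avoids them, a contradiction.
\end{proof}

\begin{corollary}
Any $\floor{d/2}$ disjoint pairs of facets of a simplicial $d$-polytope can be joined by galleries, no two of which use the same facet.
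\end{corollary}

\begin{proof}
Galleries are the walks in the graph of the polar polytope, which is simple.
\end{proof}

\subsection{A construction of groups that cannot be knitted}
\label{subsec:examples}

We finish by showing that \cref{thm:main} is tight for every excess from~$1$ to~$d$, and that the lower bound of \cref{coro:exact} is tight in odd dimension too.
The \defn{prism} over a $(d-1)$-simplex is a simple $d$-polytope.
Its graph consists of two complete graphs on $a_1, \dots, a_d$ and on $b_1, \dots, b_d$, together with the edges~$a_i b_i$.

\begin{proposition}
\label{prop:prism}
For $d \ge 3$ and $1 \le e \le d$, one can partition $d+e$ vertices of the prism into groups so that every collection that can be knitted omits at least $e$ groups.
When $d$ is odd and $e = 1$, all the groups can be chosen to be pairs.
\end{proposition}

\begin{proof}
Let $(k, \ell) \eqdef (2,1)$ if $e = 1$, and $(k, \ell) \eqdef (e, 0)$ otherwise.
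Take the $k$ pairs
\[
\{a_1, b_2\},\ \dots,\ \{a_{k-1}, b_k\},\ \{a_k, b_1\},
\]
and split the vertices $a_{k+1}, \dots, a_{d-\ell}$ arbitrarily into further groups.
There are $d + k - \ell = d+e$ terminals.
When $d$ is odd and $e = 1$, the $d-3$ further terminals can be split into pairs.

A connected subgraph containing one of the $k$ displayed pairs uses some edge~$a_i b_i$.
If it contains no other terminal, then $i > d - \ell$.
Indeed, the ends of~$a_i b_i$ belong to two different pairs when $i \le k$, and $a_i$ belongs to a further group when $k < i \le d - \ell$.
Hence at most $\ell$ of these $k$ pairs can be knitted together, and at least $k - \ell = e$ groups are omitted.
\end{proof}

\begin{remark}
For odd $d \ge 3$, the prism has linkedness $(d-1)/2$ by \cref{coro:exact,prop:prism}.
The $d$-simplex has linkedness $(d+1)/2$, and so does the $d$-cube for odd $d \ge 5$~\cite{BPU21}.
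We have not determined which simple polytopes of odd dimension attain the larger value.
\end{remark}

\end{document}
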